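\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{prop}{Proposition}
\newtheorem{result}{Result}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Exact thresholds and optimal probabilities for breaking absolute separability with a quantum switch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
No global unitary can entangle an absolutely separable (AS) state. Examples and numerics in $2\otimes n$ systems have shown that a postselected quantum switch of global unitaries can take such states out of the AS set. We determine the exact limits of this effect in $m\otimes n$ systems, $m\le n$. For every input, control visibility, number of switches and success probability, one explicit output spectrum is attainable and majorizes all others. One switch, followed by a global unitary, can entangle every AS state if and only if the visibility exceeds $1/m$. We give the critical visibility and the optimal success probability in closed form for all qubit--qudit states, and for modified Werner states in all dimensions. For $m\ge3$, optimality requires new cases of the open conjecture that absolute separability is decided by the partial transpose. We prove the conjecture for two families of spectra with three distinct eigenvalues. The main tool is a sharp inequality: a unit-trace entanglement witness with largest eigenvalue $a>1/2$ has no eigenvalue below $-\sqrt{a(1-a)}$. Finally, we find all dimensions in which one fixed pair of unitaries entangles every input in both outcomes.
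\end{abstract}
\maketitle

\section{Introduction}

Entanglement entered physics through the objections of Einstein, Podolsky and Rosen and the response of Schr\"odinger \cite{EPR,Sch}. It is now treated as a resource for communication and computation \cite{HHHH}, and one wants to know from which states it can be produced.

Some states are so mixed that no global unitary entangles them \cite{KZ,VAD}. These absolutely separable (AS) states are the free states of a resource theory whose free operations are global unitaries \cite{Patra}. Hildebrand characterized the larger set of absolutely PPT states, whose partial transpose stays positive under all unitaries \cite{Hil}. Johnston proved that the two sets agree when one party is a qubit \cite{Joh}. Whether they always agree is open \cite{AJR,RDJ}. The known sufficient conditions for AS include a purity bound \cite{GB}, a bound on the ratio of the extreme eigenvalues \cite{Kondra}, and a recent linear condition of Tran \cite{Tran}. Absolutely PPT states are also known to have Schmidt number at most two \cite{RDJ}.

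The quantum switch lets a control qubit decide the order of two channels \cite{CDPV}. It has been used to generate entanglement from pure product inputs \cite{Koudia}. Yanamandra \emph{et al.}\ \cite{Yan} showed that a switch of two global unitaries, with a pure control and postselection, can turn an AS state into a separable state that is not AS. They treated two-qubit families and gave numerical evidence in $2\otimes3$, $2\otimes4$ and $2\otimes10$. They did not consider the success probability or noise on the control. More recently, Kondra \emph{et al.}\ \cite{Kondra} characterized the states that no probabilistic unital map can entangle. A branch of the switch need not be such a map, so their theorem does not settle what the switch can do.

In this work we optimize over all switch protocols. We find the best output spectrum (Proposition~\ref{p:switch}), the exact noise threshold (Result~\ref{r:thr}) and the optimal probability (Result~\ref{r:prob}). For modified Werner states we obtain closed formulas in every dimension (Result~\ref{r:wer}). To show that these cannot be improved, we must prove that the outputs at the threshold are separable, and the known criteria do not reach them. We therefore prove two new exact criteria for AS (Proposition~\ref{p:crit}). Lastly, we show that in the original protocol of Ref.~\cite{Yan} the output can be made entangled whichever outcome occurs (Result~\ref{r:fixed}).

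\section{Entanglement witnesses and absolute separability}

We work on $\mathbb C^m\otimes\mathbb C^n$ with $2\le m\le n$ and $D=mn$. The terms separable and AS are also applied to unnormalized positive operators. The eigenvalues of $\rho$ are $\lambda_1\ge\dots\ge\lambda_D$.

A Hermitian $W$ is \emph{block positive} if its expectation is nonnegative on all product vectors. An operator $\rho$ is separable if and only if $\Tr W\rho\ge0$ for all such $W$ \cite{HHH}. If $W$ has eigenvalues $w_1\le\dots\le w_D$, the minimum of $\Tr WU\rho U^\dagger$ over unitaries $U$ is $\sum_j\lambda_jw_j$. Hence
\begin{equation}
\rho\text{ is AS}\iff\sum_j\lambda_jw_j\ge0\ \text{ for every block-positive }W.
\label{dual}
\end{equation}
We use two standard facts \cite{Wat}. A unital channel maps $\rho$ to an operator majorized by $\rho$. An operator majorized by $\rho$ is a mixture of unitary conjugates of $\rho$, so it is AS if $\rho$ is.

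Let $W_x$ be the partial transpose of the projector onto $\sum_ix_i\ket{ii}$, where $x_i\ge0$, without normalization. It is block positive. Its eigenvalues are $x_i^2$ and $\pm x_ix_j$ ($i<j$), padded with zeros. Taking $x=(x_1,x_2,0,\dots,0)$ in Eq.~\eqref{dual} shows that every AS state, and indeed every absolutely PPT state, satisfies
\begin{equation}
\lambda_1\le\lambda_{D-1}+2\sqrt{\lambda_{D-2}\lambda_D}.
\label{J}
\end{equation}
For $m=2$ this condition is also sufficient for AS \cite{Joh}.

We first collect two bounds on witnesses. Part (a) is essentially in Refs.~\cite{GB,Kondra}. Part (b) refines the known bound $W\ge-\frac12\Tr W$, and uses the phase averaging of Ref.~\cite{VT}.

\begin{prop}\label{p:basic}
Let $W=\sum_{ij}\ket{e_i}\bra{e_j}\otimes W_{ij}$ be block positive, where $\{e_i\}$ is an orthonormal basis of $\mathbb C^m$. Put $x_i=\sqrt{\Tr W_{ii}}$.

(a) $\|W_{ij}\|_1\le x_ix_j$. Consequently $\|W\|_1\le(\sum_ix_i)^2$ and $\|W\|_2\le\Tr W$.

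(b) If $\{e_i\}$ diagonalizes $W_A=\Tr_BW$ and $x_1\ge x_2\ge\cdots$, then $W\ge-\frac12(x_1^2+x_2^2)\ge-\frac12\Tr W$.
\end{prop}

\begin{proof}
(a) For every $b\in\mathbb C^n$, the matrix with entries $\bra bW_{ij}\ket b$ is positive semidefinite. So if $Q$ is a unitary with eigenbasis $\{b_k\}$, then
\[
|\Tr QW_{ij}|\le\sum_k\sqrt{\bra{b_k}W_{ii}\ket{b_k}\bra{b_k}W_{jj}\ket{b_k}}\le x_ix_j .
\]
Maximizing over $Q$ gives the first claim. The others follow by summing over blocks.

(b) Let $\psi=\sum_is_i\,h_i\otimes g_i$ be the Schmidt decomposition of a unit vector, with $s_1$ largest. Put $t=\max\{1,2s_1^2\}$, $v_1=\sqrt t$, and $v_i=1$ for $i\ge2$. Average the projector onto $(\sum_iz_is_iv_i^{-1}h_i)\otimes(\sum_j\bar z_jv_jg_j)$ over independent uniform phases $z_i$. This gives the separable operator
\[
\ket\psi\bra\psi+\sum_{i\ne j}s_i^2\frac{v_j^2}{v_i^2}\ket{h_ig_j}\bra{h_ig_j}.
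\]
Therefore $-\bra\psi W\ket\psi\le\sum_id_i\bra{h_i}W_A\ket{h_i}$, with $d_1=s_1^2/t$ and $d_i=ts_i^2$ for $i\ge2$. If $t=1$, then $d_i=s_i^2\le\frac12$. If $t>1$, then $d_1=\frac12$ and $\sum_{i\ge2}d_i=2s_1^2(1-s_1^2)\le\frac12$. In both cases $0\le d_i\le\frac12$ and $\sum_id_i\le1$. By Ky Fan's principle the bound is at most $\frac12(x_1^2+x_2^2)$.
\end{proof}

The next inequality is our main tool. For $m=2$ it follows from Refs.~\cite{Joh,JP}, where every witness can be compared with partial transposes. The proof below covers all dimensions, including indecomposable witnesses. As in Ref.~\cite{Joh}, it adapts the local basis to the operator. The basis refines the one used to distinguish two orthogonal states locally \cite{Walgate}. We use the theorem that, for three Hermitian matrices of size at least three, the set of triples of expectation values in unit vectors is convex \cite{AP}.

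\begin{prop}\label{p:wit}
Let $W$ be block positive with $\Tr W=1$, largest eigenvalue $a>\frac12$ and smallest eigenvalue $-\delta$. Then
\begin{equation}
\delta\le\sqrt{a(1-a)} .
\end{equation}
Equality holds for $W_x$ with $x=(\sqrt a,\sqrt{1-a},0,\dots,0)$.
\end{prop}

\begin{proof}
Proposition~\ref{p:basic} gives $a^2+\delta^2\le1$ and $\delta\le\frac12<a$. Suppose that $\delta>\sqrt{a(1-a)}$. Then $a<1$. Put
\[
u=\sqrt{(1-a)/a}\in(0,1),\qquad\gamma=1-u^2,\qquad\beta=2u .
\]
Then $a=1/(1+u^2)$ and $\delta>ua$, so
\begin{equation}
\gamma a+\beta\delta>1 .
\label{viol}
\end{equation}

\emph{Step 1: choice of basis.} Let $\phi,\psi$ be unit eigenvectors of $W$ for $a$ and $-\delta$. Define
\[
K=\Tr_B\ket\psi\bra\phi,\qquad H=\Tr_B\big(\beta\ket\psi\bra\psi-\gamma\ket\phi\bra\phi\big).
\]
Since $\phi\perp\psi$, we have $\Tr K=0$. Take a maximal orthonormal family in $\mathbb C^m$ on which both $K$ and $H$ have zero expectation. Let $E$ be its orthogonal complement. The compression of $K$ to $E$ is traceless. By the Toeplitz--Hausdorff theorem and induction, $E$ has an orthonormal basis on which $K$ has zero expectation.

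If $\dim E\ge3$, the expectations of $H$ on this basis cannot take both signs. Otherwise the convexity theorem, applied to $H$ and the Hermitian and anti-Hermitian parts of $K$, would enlarge the family. If $\dim E\le2$, either all these expectations are positive or at most one is. We thus have a basis $\{e_i\}$ of $\mathbb C^m$ with all $K_{ii}=0$ in which, after relabeling, one of the following holds:
\[
\text{(I) } H_{ii}\le0\text{ for all }i\ge2,\qquad\text{(II) } H_{ii}\ge0\text{ for all }i .
\]

Write $\phi=\sum_ir_i\,e_i\otimes f_i$ and $\psi=\sum_is_i\,e_i\otimes g_i$, with $r_i,s_i\ge0$ and unit vectors $f_i,g_i$. Since $K_{ii}=0$, we may take $f_i\perp g_i$. Also $H_{ii}=\beta s_i^2-\gamma r_i^2$. With $x_i=\sqrt{\Tr W_{ii}}$, the vectors $x,r,s\in\mathbb R^m$ have unit length. Define real symmetric matrices
\[
F_{ij}=\operatorname{Re}\bra{f_i}W_{ij}\ket{f_j},\qquad C_{ij}=-\operatorname{Re}\bra{g_i}W_{ij}\ket{g_j}.
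\]
The eigenvalue equations, block positivity and Proposition~\ref{p:basic}(a) give
\begin{equation}
Fr=ar,\qquad Cs=\delta s,\qquad C_{ii}\le0,\qquad|F_{ij}|+|C_{ij}|\le\|W_{ij}\|_1\le x_ix_j .
\label{FC}
\end{equation}
The last relation uses $f_i\perp g_i$ and $f_j\perp g_j$.

\emph{Step 2: case (I).} By Eq.~\eqref{FC},
\[
\gamma a+\beta\delta=\gamma r^TFr+\beta s^TCs\le\sum_i\gamma r_i^2x_i^2+\sum_{i\ne j}x_ix_j\max\{\gamma r_ir_j,\beta s_is_j\}.
\]
For $i,j\ge2$ the maximum is $\gamma r_ir_j$. Let $J$ be the set of $j\ge2$ with $\beta s_1s_j>\gamma r_1r_j$, and let $J'$ contain the other $j\ge2$. Form the unit vectors $\bar r=(r_1,\|r_J\|,\|r_{J'}\|)$ and $\bar x=(x_1,\|x_J\|,\|x_{J'}\|)$, where a subscript denotes restriction. Cauchy--Schwarz on $J$ and $J'$, together with $s_1\|s_J\|\le\frac12$, gives
\begin{equation}
\gamma a+\beta\delta\le\gamma(\bar r\cdot\bar x)^2+2u(1-z)\bar x_1\bar x_2,\qquad z=\gamma\bar r_1\bar r_2/u .
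\label{star}
\end{equation}
If $z\ge1$, this contradicts Eq.~\eqref{viol}.

If $z<1$, let $G=(I-\gamma\bar r\bar r^T)^{-1}=I+\gamma u^{-2}\bar r\bar r^T$. Then $G_{12}=z/u$ and $G_{11}G_{22}\le(1+z^2)/u^2$. For real vectors $v,v'$, the largest eigenvalue of $vv'^T+v'v^T$ is $v\cdot v'+\|v\|\|v'\|$. Taking the first two columns of $G^{1/2}$ for $v,v'$, we get
\[
2\bar x_1\bar x_2\le\big(G_{12}+\sqrt{G_{11}G_{22}}\big)\,\bar x^TG^{-1}\bar x\le\frac{1+z+z^2}{u}\big[1-\gamma(\bar r\cdot\bar x)^2\big].
\]
Since $(1-z)(1+z+z^2)\le1$, the right side of Eq.~\eqref{star} is at most $1$. This again contradicts Eq.~\eqref{viol}.

\emph{Step 3: case (II).} We claim that every $y$ with nonnegative entries satisfies
\begin{equation}
y^TCy\le\tfrac12(x\cdot y)^2 .
\label{MS}
\end{equation}
Let $T=\operatorname{diag}(t_i)\otimes I$ with $t_i>0$. Then $TWT$ is block positive, with trace $\sum_it_i^2x_i^2$. Apply Proposition~\ref{p:basic}(b) to it, with the vector $\sum_i(y_i/t_i)e_i\otimes g_i$. This gives $y^TCy\le\frac12(\sum_it_i^2x_i^2)(\sum_iy_i^2/t_i^2)$. Now set $t_i^2=(y_i+\epsilon)/(x_i+\epsilon)$ and let $\epsilon\to0$.

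Put $R=a+\delta$. Equation~\eqref{FC} implies
\[
a+|r^TCr|\le(x\cdot r)^2,\qquad\delta\le(x\cdot s)^2,\qquad R\,r\cdot s=s^T(F+C)r\le(x\cdot r)(x\cdot s).
\]
So the vectors $\hat r=r/(x\cdot r)$ and $\hat s=s/(x\cdot s)$ are defined, and
\begin{equation}
x\cdot\hat r=x\cdot\hat s=1,\qquad\hat r\cdot\hat s\le1/R,\qquad|\hat r^TC\hat r|\le\Delta:=1-a\|\hat r\|^2 .
\label{hat}
\end{equation}
Let $\tau=(a-\delta)/R$, so that $0<\tau<(1-u)/(1+u)$. The vector $y=\hat s-\tau\hat r$ is nonnegative. Indeed, $s_i^2\ge(\gamma/\beta)r_i^2$ in case (II), while
\[
\Big(\tau\,\frac{x\cdot s}{x\cdot r}\Big)^2\le\frac{\tau^2}{a}\le(1-u)^2\le\frac\gamma\beta .
\]
We have $x\cdot y=2\delta/R$ and $y^TCy\ge\delta\|\hat s\|^2-2\tau\delta/R-\tau^2\Delta$. Hence Eq.~\eqref{MS} yields
\begin{equation}
\|\hat s\|^2\le\frac{2a}{R^2}+\frac{\tau^2\Delta}{\delta}.
\label{shat}
\end{equation}

Finally, let $b=(R-1)/(Ru^2)$. Since $R-1>ua(1-u)$ and $a-\delta<a(1-u)$, we have $0<\tau<ub$. Use Eqs.~\eqref{hat} and \eqref{shat}, and $\|\hat r\|^2-1=u^2-\Delta/a$:
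\begin{align*}
0&\le\|(\hat s-x)+b(\hat r-x)\|^2=\|\hat s\|^2-1+2b(\hat r\cdot\hat s-1)+b^2(\|\hat r\|^2-1)\\
&\le\frac{2a}{R^2}-1-\frac{(R-1)^2}{R^2u^2}+\Delta\Big(\frac{\tau^2}\delta-\frac{b^2}a\Big)\\
&=\frac{a(1-a)-\delta^2}{(1-a)R^2}+\Delta\Big(\frac{\tau^2}\delta-\frac{b^2}a\Big).
\end{align*}
The first term is negative by assumption. The second is not positive, because $\Delta\ge0$ and $\tau^2/\delta<u^2b^2/(ua)<b^2/a$. This contradiction completes the proof.
\end{proof}

We now obtain the two exact criteria.

\begin{prop}\label{p:crit}
(a) If $\lambda_2=\dots=\lambda_{D-1}$, then $\rho$ is AS if and only if Eq.~\eqref{J} holds.

(b) Let $0<\alpha\le1$ and $\nu\ge0$. Suppose that, after rescaling, $\lambda_1\le1+\alpha+2\nu$, $\lambda_2\le1+\alpha$ and $\lambda_D\ge1-\alpha$. Then $\rho$ is AS provided that
\begin{equation}
\nu<1\quad\text{and}\quad\alpha\Big(m-2+\frac2{1-\nu}\Big)\le1 .
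\label{crit}
\end{equation}
The condition is also necessary when $\lambda_1=1+\alpha+2\nu$, $\lambda_j=1+\alpha$ for $2\le j\le m(m-1)/2$, and all other eigenvalues equal $1-\alpha$.

On both families of spectra, AS is equivalent to absolute PPT.
\end{prop}

\begin{proof}
(a) Only sufficiency is needed. Equation~\eqref{J} forces $\lambda_2>0$. Rescale the spectrum to $(1+\eta,1,\dots,1,u^2)$, with $0\le u\le1$ and $0\le\eta\le2u$. Take a block-positive $W$ of unit trace, with extreme eigenvalues $a$ and $-\delta$. Then
\[
\sum_j\lambda_jw_j=1-\eta\delta-(1-u^2)a .
\]
If $a\le\frac12$, then $\delta\le\frac12$ shows that this is at least $\frac12(1-u)^2$. If $a>\frac12$, Proposition~\ref{p:wit} gives $\eta\delta\le2u\sqrt{a(1-a)}\le u^2a+1-a$, so it is again nonnegative.

(b) Take $x$ as in Proposition~\ref{p:basic}(b). Then
\begin{equation}
\sum_j\lambda_jw_j\ge\Tr W-\alpha\|W\|_1+2\nu\min\{w_1,0\}\ge\sum_ix_i^2-\nu(x_1^2+x_2^2)-\alpha\Big(\sum_ix_i\Big)^2 .
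\label{low}
\end{equation}
For $\nu<1$, Cauchy--Schwarz gives
\[
\Big(\sum_ix_i\Big)^2\le\Big(m-2+\frac2{1-\nu}\Big)\Big[\sum_ix_i^2-\nu(x_1^2+x_2^2)\Big].
\]
So Eq.~\eqref{crit} makes Eq.~\eqref{low} nonnegative.

For the extremal spectrum, take $W_x$ with $x=(1,1,y,\dots,y)$ and $y=\max\{1-\nu,0\}$. Then Eq.~\eqref{low} holds with equality. If $\nu<1$, the Cauchy--Schwarz step is also an equality. If $\nu\ge1$, the value is $2-2\nu-4\alpha<0$. So the value is negative whenever Eq.~\eqref{crit} fails.

In both parts, necessity used only the witnesses $W_x$. This gives the last claim.
\end{proof}

Tran's sufficient condition \cite{Tran} is $\sum_{j<m}\lambda_j\le2\lambda_D+\sum_{j<m}\lambda_{D-j}$. On family (a) it reads $\lambda_1\le\lambda_2+2\lambda_D$, whereas the exact bound is $\lambda_1\le\lambda_2+2\sqrt{\lambda_2\lambda_D}$. On family (b) it reads $\alpha\le(1-\nu)/m$, whereas the exact bound is $\alpha\le(1-\nu)/[m-(m-2)\nu]$. The case $\nu=0$ of (b) is the ratio criterion of Ref.~\cite{Kondra}. For two qutrits, the absolutely PPT boundary spectra with three distinct eigenvalues were classified in Ref.~\cite{WCS}. Proposition~\ref{p:crit} shows that two one-parameter families of such spectra are AS.

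\section{Action of the quantum switch on the spectrum}

Let two channels $\mathcal N_1,\mathcal N_2$ have Kraus operators $K_i^{(1)}$ and $K_j^{(2)}$. Their switch acts on system and control with Kraus operators
\[
M_{ij}=K_i^{(1)}K_j^{(2)}\otimes\ket0\bra0+K_j^{(2)}K_i^{(1)}\otimes\ket1\bra1 .
\]
We take a control of \emph{visibility} $\alpha\in[0,1]$ and adjustable phase $\theta$,
\[
\rho_c=\frac12\begin{pmatrix}1&\alpha e^{-i\theta}\\ \alpha e^{i\theta}&1\end{pmatrix}.
\]
A \emph{round} switches two unital channels with a fresh control, and then measures the control in some orthonormal basis. A protocol has $N$ rounds, with global unitaries allowed before, between and after them. All choices may depend on earlier outcomes. A \emph{branch} is the unnormalized output $\sigma$ for one string of outcomes. Its probability is $p=\Tr\sigma$.

Reference~\cite{Yan} has $N=1$, $\alpha=1$, $\theta=0$, unitaries $U,V$, and the basis $\ket\pm$. The two branches are then $L_\pm\rho L_\pm^\dagger$, with $L_\pm=\frac12(UV\pm VU)$.

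Put $c_\pm=[(1\pm\alpha)/2]^N$. For $p\in[c_-,c_+]$, let $\mu(p)$ be the vector with sum $p$ of the form
\begin{equation}
\mu(p)=(c_+\lambda_1,\dots,c_+\lambda_k,\;t\lambda_{k+1},\;c_-\lambda_{k+2},\dots,c_-\lambda_D),\qquad t\in[c_-,c_+].
\end{equation}
Its entries are nonincreasing. With $\Lambda_j=\lambda_1+\dots+\lambda_j$, its $j$th partial sum is $\min\{c_+\Lambda_j,\;p-c_-(1-\Lambda_j)\}$.

\begin{prop}\label{p:switch}
Every branch has a probability $p\in[c_-,c_+]$ and a spectrum majorized by $\mu(p)$. Conversely, for every such $p$, the spectrum $\mu(p)$ is attained by switching unitaries and obtaining $\ket+$ in every round.
\end{prop}

\begin{proof}
Fix the outcomes, and consider one round with outcome $\ket e$. Its output $\bra e\sum_{ij}M_{ij}(\rho\otimes\rho_c)M_{ij}^\dagger\ket e$ is linear and order preserving in $\rho_c$. Replacing $\rho_c$ by $I$ gives the unital channel
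\[
|\braket{e|0}|^2\,\mathcal N_1\circ\mathcal N_2+|\braket{e|1}|^2\,\mathcal N_2\circ\mathcal N_1 .
\]
Now $\frac{1-\alpha}2I\le\rho_c\le\frac{1+\alpha}2I$. Composing the rounds gives a unital channel $\Phi$ with
\[
c_-\Phi(\rho)\le\sigma\le c_+\Phi(\rho).
\]
Since $\rho$ majorizes $\Phi(\rho)$, the $j$ largest eigenvalues of $\sigma$ sum to at most $c_+\Lambda_j$. The remaining ones sum to at least $c_-(1-\Lambda_j)$. This proves the first claim.

For the converse, let $\ket j$, $j\in\mathbb Z_D$, be an eigenbasis of $\rho$. Choose any angles $\varphi_j$ and set $\theta=\frac1D\sum_j\varphi_j$. Define
\[
U\ket j=\ket{j+1},\qquad V\ket j=v_j\ket j,\qquad v_{j+1}=v_je^{i(\varphi_j-\theta)},\quad v_0=1 .
\]
The choice of $\theta$ makes the recursion consistent around the cycle. With $X=UV$ and $Y=VU$, we have $e^{i\theta}Y=X\operatorname{diag}(e^{i\varphi_j})$. The outcome $\ket+$ therefore gives
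\[
\tfrac14\big[X\rho X^\dagger+Y\rho Y^\dagger+\alpha e^{-i\theta}X\rho Y^\dagger+\alpha e^{i\theta}Y\rho X^\dagger\big]
=X\operatorname{diag}\Big(\lambda_j\frac{1+\alpha\cos\varphi_j}2\Big)X^\dagger .
\]
So one round multiplies each eigenvalue by any chosen factor in $[\frac{1-\alpha}2,\frac{1+\alpha}2]$. Then $N$ rounds realize any factors in $[c_-,c_+]$.
\end{proof}

\section{Optimal breaking of absolute separability}

A protocol \emph{breaks} an AS state if one of its branches is not AS. Equivalently, that branch is entangled after a final global unitary. Merging outcomes does not help, because sums of AS operators are AS.

Write $w^\pm=\max\{\pm w,0\}$, and define
\begin{equation}
\kappa(\rho)=\inf_W\frac{\sum_j\lambda_jw_j^+}{\sum_j\lambda_jw_j^-},
\end{equation}
where $W$ runs over block-positive operators that have a negative eigenvalue.

\begin{result}\label{r:thr}
An AS state $\rho$ can be broken in $N$ rounds if and only if
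\begin{equation}
\Big(\frac{1+\alpha}{1-\alpha}\Big)^N>\kappa(\rho).
\end{equation}
Here $1\le\kappa(\rho)\le\frac{m+1}{m-1}$, and $I/D$ attains the upper bound. In particular, one round suffices for every AS state if and only if $\alpha>1/m$. For $m=2$,
\begin{equation}
\kappa(\rho)=\frac{\lambda_{D-1}+2\sqrt{\lambda_{D-2}\lambda_D}}{\lambda_1}.
\label{k2}
\end{equation}
\end{result}

\begin{proof}
By Proposition~\ref{p:switch}, $\rho$ can be broken if and only if some $\mu(p)$ is not AS. For a fixed $W$, the minimum of $\sum_j\mu_j(p)w_j$ over $p$ is
\[
c_-\sum_j\lambda_jw_j^+-c_+\sum_j\lambda_jw_j^- .
\]
It is attained when the factor $c_+$ sits exactly on the indices with $w_j<0$, which come first. Equation~\eqref{dual} now gives the criterion, and also $\kappa\ge1$.

For $x=(1,\dots,1)$, the operator $W_x$ has $m(m+1)/2$ eigenvalues $+1$ and $m(m-1)/2$ eigenvalues $-1$. The latter are paired with the largest $\lambda_j$, so $\kappa\le(m+1)/(m-1)$. For $I/D$, the reverse inequality is the bound $\|W\|_1\le m\Tr W$, which follows from Proposition~\ref{p:basic}(a).

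For $m=2$, apply Eq.~\eqref{J} to $\mu(p)$. We have $\mu_1\le c_+\lambda_1$ and $\mu_j\ge c_-\lambda_j$, with equalities when only the first entry carries $c_+$. This gives Eq.~\eqref{k2}.
\end{proof}

Thus any nonzero visibility suffices. For $0<\alpha<1$, the least number of rounds is $\lfloor\ln\kappa/\ln\frac{1+\alpha}{1-\alpha}\rfloor+1$. For the particular input $I/D$, the value of $\kappa$ restates the ratio criterion of Ref.~\cite{Kondra}. For $m=2$, the resulting threshold $\alpha=1/2$ is also familiar from the one-clean-qubit model \cite{DFC,BBM}.

We next ask how likely a single successful outcome can be with a pure control.

\begin{result}\label{r:prob}
Let $\rho$ be AS, $\alpha=1$ and $N=1$, and put
\begin{equation}
p_*=1-\lambda_D+\frac{(\lambda_1-\lambda_{D-1})^2}{4\lambda_{D-2}}\;\ge\;1-\frac1D .
\end{equation}
For every $0<p<p_*$, some switch of two unitaries has a non-AS branch of probability $p$. If $m=2$, or if $\lambda_2=\dots=\lambda_{D-1}$, then every branch of probability at least $p_*$ is AS.
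\end{result}

\begin{proof}
Equation~\eqref{J} for $\rho$ gives $\lambda_{D-1}>0$ and $p_*\le1$. Here $c_-=0$ and $c_+=1$. If $0<p<1-\lambda_D$, then $\mu_D=0$ and $\mu_1>\mu_{D-1}$, so $\mu(p)$ violates Eq.~\eqref{J}. If $p\ge1-\lambda_D$, then
\[
\mu(p)=(\lambda_1,\dots,\lambda_{D-1},\lambda_D-1+p).
\]
This vector satisfies Eq.~\eqref{J} exactly when $p\ge p_*$. In the two stated cases Eq.~\eqref{J} implies AS, by Ref.~\cite{Joh} and Proposition~\ref{p:crit}(a) respectively. Proposition~\ref{p:switch} completes the proof.
\end{proof}

\subsection*{Modified Werner states}

Let $\rho_q=q\ket\xi\bra\xi+(1-q)I/D$, where $\xi$ is any unit vector and $0\le q<1$. Put $\eta=qD/(1-q)$. The spectrum is proportional to $(1+\eta,1,\dots,1)$, so $\rho_q$ is AS exactly when $\eta\le2$.

\begin{result}\label{r:wer}
Let $\eta\le2$. In every dimension, one round can break $\rho_q$ if and only if $\alpha>\alpha_c$, where
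\begin{equation}
\alpha_c=\frac{2(2-\eta)}{Q+\sqrt{Q^2-4(m-2)\eta(2-\eta)}},\qquad Q=2m-(m-3)\eta .
\label{ac}
\end{equation}
For $\alpha=1$, a non-AS branch of probability $p>0$ exists if and only if
\begin{equation}
p<1-\frac{1-q}D\Big(1-\frac{\eta^2}4\Big).
\end{equation}
\end{result}

\begin{proof}
The second claim is a case of Result~\ref{r:prob}. For the first, $\alpha=0$ breaks nothing, so let $\alpha>0$. Multiply $\mu(p)$ by $2D/(1-q)$. It then satisfies the hypotheses of Proposition~\ref{p:crit}(b), with $\nu=\eta(1+\alpha)/2$. When exactly the first $m(m-1)/2$ entries carry $c_+$, it is the extremal spectrum of that proposition. So $\rho_q$ survives all protocols if and only if Eq.~\eqref{crit} holds.

The left side of the second inequality in Eq.~\eqref{crit} increases with $\alpha$ as long as $\nu<1$. The threshold is therefore the least nonnegative root of
\[
[1-(m-2)\alpha]\,[2-\eta(1+\alpha)]=4\alpha ,
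\]
which is Eq.~\eqref{ac}.
\end{proof}

For the two-qubit states of Ref.~\cite{Yan}, these formulas become $\alpha_c=(1-3q)/2$ and $p_*=(3+q)/4+q^2/(1-q)$. By Result~\ref{r:thr}, $\kappa(\rho_q)=(1+\alpha_c)/(1-\alpha_c)$, which also settles the case of $N$ rounds.

\subsection*{Bell diagonal states}

Reference~\cite{Yan} plotted how the set of AS Bell diagonal states shrinks under particular pairs of unitaries. We can describe the set that survives all pairs, and the entanglement obtainable from the other states.

\begin{result}
Consider an AS Bell diagonal state with ordered weights $\lambda_1\ge\dots\ge\lambda_4$. It survives every one-round protocol if and only if
\[
(1+\alpha)\lambda_1\le(1-\alpha)\big(\lambda_3+2\sqrt{\lambda_2\lambda_4}\big).
\]
This set shrinks to $\{I/4\}$ at $\alpha=\frac12$ and is empty for larger $\alpha$. The largest concurrence of a normalized branch of probability $p$ is $p^{-1}\max\{0,\mu_1-\mu_3-2\sqrt{\mu_2\mu_4}\}$, where $\mu=\mu(p)$.
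\end{result}

\begin{proof}
The first claim is Eq.~\eqref{k2}. There $\kappa\le3$, with equality only for equal weights. The stated concurrence is the maximum over the unitary orbit of $\mu/p$ \cite{VAD}. By Proposition~\ref{p:switch}, this orbit is attainable, and every normalized branch of probability $p$ lies in its convex hull. Since concurrence is convex, no branch does better.
\end{proof}

\subsection*{Fixed unitaries in higher dimensions}

So far the unitaries depended on the input, and only one outcome was kept. We now return to the exact protocol of Ref.~\cite{Yan}, with branches $L_\pm\rho L_\pm^\dagger$ and no other operations.

\begin{result}\label{r:fixed}
(a) In every dimension, there is a fixed pair $U,V$ for which both branches have a nonpositive partial transpose for every full-rank input. The same holds for all AS inputs, with at most two exceptions.

(b) Let $1\le\ell<m$. There is a fixed pair for which every nonzero branch of every input has Schmidt number above $\ell$ if and only if
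\[
mn\le2(m-\ell)(n-\ell).
\]
\end{result}

\begin{proof}
Let $E$ be a subspace of even dimension. Let $U$ and $V$ act as the Pauli operators $\sigma_x\otimes I$ and $\sigma_z\otimes I$ on $E$, and as the identity on $E^\perp$. Then $L_+$ is the projector onto $E^\perp$. The operator $L_-$ is unitary on $E$ and vanishes on $E^\perp$.

(a) Let $\ket{\phi^\pm}=(\ket{00}\pm\ket{11})/\sqrt2$, and take $E$ with ordered basis $\ket{\phi^-},\ket{10}$. The branches $\sigma_\pm$ satisfy
\begin{align*}
\bra{10}\sigma_+\ket{10}&=0,&\bra{00}\sigma_+\ket{11}&=\tfrac12\bra{\phi^+}\rho\ket{\phi^+},\\
\bra{01}\sigma_-\ket{01}&=0,&\bra{00}\sigma_-\ket{11}&=-\tfrac12\bra{10}\rho\ket{10}.
\end{align*}
For each branch, the principal minor of the partial transpose on $\ket{01},\ket{10}$ is therefore negative, unless $\rho$ annihilates $\ket{\phi^+}$ or $\ket{10}$. By Eq.~\eqref{J}, a singular AS state has the form $(I-\ket v\bra v)/(D-1)$. So at most two AS states are excluded.

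(b) Put $h=(m-\ell)(n-\ell)$, the codimension of the variety of $m\times n$ matrices of rank at most $\ell$. A subspace containing no nonzero vector of Schmidt rank at most $\ell$ has dimension at most $h$. Almost every subspace of dimension at most $h$ has this property \cite{CMW}.

Suppose a suitable pair exists. Pure inputs show that the ranges of $L_+$ and $L_-$ both have the property. They span the whole space, since $L_++L_-=UV$. Hence $D\le2h$.

Conversely, let $D\le2h$. The interval $[D-h,h]$ contains an even integer. This is clear if $D<2h$. If $D=2h$ and $h$ were odd, then $m-\ell$ and $n-\ell$ would both be odd. So $m$ and $n$ would have the same parity, which is incompatible with $mn\equiv2\pmod4$. Choose $E$ uniformly at random with this even dimension. Then $E^\perp$ is also uniformly distributed, so almost surely both subspaces have the property. Every branch is supported on one of them, and so has Schmidt number above $\ell$.
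\end{proof}

For $\ell=1$, the condition is $(m-2)(n-2)\ge2$. These are the dimensions in which a single unitary can entangle all pure product states \cite{Chen}. No unitary can do so for AS inputs, but the switch does, once the outcome is known.

\section{Conclusion}

We have replaced the examples of Ref.~\cite{Yan} by an exact description of what a quantum switch can do to an AS state. One spectrum is optimal at each success probability. A visibility above $1/m$ is necessary and sufficient for one switch to break every AS state. The critical visibility and the optimal probability are explicit for all qubit--qudit states, and for modified Werner states in all dimensions. The upper bounds use only that the control selects between two unital channels. They therefore also apply to other forms of coherent control by a qubit.

The proofs of optimality produced a sharp inequality for the extreme eigenvalues of an arbitrary witness. They also produced two families of spectra on which absolute separability equals absolute PPT in every dimension. We have not settled that equality in general. For $m\ge3$ and a general spectrum, $\kappa$ remains an infimum over witnesses, and $p_*$ is only a lower bound on the optimal probability. It would be interesting to know whether the method of Proposition~\ref{p:wit} extends to three or more eigenvalues of a witness.

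\end{document}
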